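# Bose-Einstein condensation of light in a cavity with a strongly coupled medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a harmonically trapped photon gas in equilibrium with a dense medium of two-level atoms, keeping the light-matter interaction in the Hamiltonian. For any collective coupling strength, we prove that the exact Gibbs state condenses when the photon number exceeds an explicit critical value, and that the whole excess goes to the bottom of the spectrum. The critical number is always larger than that of the ideal gas, and it interpolates between photon and polariton condensation. For an array of atomic clusters, we also determine when the condensate occupies the lowest cavity mode. The number of atoms per cluster must exceed $(T/\hbar\Omega)^2$, where $\Omega$ is the trap frequency, and this condition is sharp up to a logarithm.

## I. Introduction

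Photons between two curved mirrors behave as two-dimensional particles of mass $m^*$ in a harmonic trap of frequency $\Omega$. When a medium thermalizes them without changing the number of excitations, they can undergo Bose-Einstein condensation (BEC) [1]. The threshold is usually compared with the ideal-gas value, $(\pi^2/6)(T/\hbar\Omega)^2$ photons per polarization, which contains no property of the medium.

Kruchkov [2], building on Ref. [3], asked how the medium enters the threshold. For $N_a$ atoms with two nondegenerate levels and detuning $\Delta$, he obtained the critical number of excitations

$$
g^*\frac{\pi^2}{12}\,q\left(\frac{T}{\hbar\Omega}\right)^2+\frac{N_a}{1+e^{\Delta/T}}, \tag{1}
$$

where $g^*$ is the photon degeneracy and $q$ the longitudinal mode number. He also argued qualitatively that the medium redefines the photon mass. Equation (1), however, adds two noninteracting populations and does not contain the light-matter coupling. The reservoir theories [4–6] and the kinetic theory [7] likewise treat this coupling as weak.

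The interacting system is described by the multimode Dicke, or Tavis-Cummings, Hamiltonian. Its mean-field threshold is known [8]. Keeling *et al.* [9] computed the polariton spectrum and photon distribution of a planar cavity in the Gaussian approximation, and Sela, Rosch and Fleurov [10] studied it by grouping atoms into collective spins. Trapped polaritons have been treated as point bosons [11]. These approximations come without error bounds.

The rigorous theory [12–14] concerns quantities per atom. It cannot give the critical photon number, because at threshold a dense medium has a vanishing number of photons per atom. Condensation at positive temperature has been proved for trapped atomic gases [15], but we know of no such result for a photon gas interacting with its medium.

In this paper we determine the photon density matrix of the interacting system, below and above threshold, with a proved error bound. The collective coupling is arbitrary. The small parameters are $\hbar\Omega/T$ and the inverse density of atoms. Section II defines the model and computes its free energy to the accuracy of the thermal photon cloud. Section III derives the critical number, proves condensation, and finds when the condensate lies in the lowest mode. The Appendix contains the technical estimates.

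## II. Statistical description of photons coupled to a two-level medium

We measure energies in units of $T$ and lengths in units of $\hbar/\sqrt{m^*T}$, and put $\epsilon=\hbar\Omega/T$. We take one polarization and one longitudinal mode number. The transverse modes $\psi_m$, $m=(m_1,m_2)$, are the real eigenfunctions of $-\frac12\nabla^2+\frac12\epsilon^2r^2-\epsilon$. Their energies are $\hbar\omega_0+x_m$, with $x_m=\epsilon(m_1+m_2)$. As usual for this model [9], we impose a cutoff $x_m\le\Lambda$, which leaves $K\simeq\Lambda^2/2\epsilon^2$ modes. We write $x$ for the diagonal matrix of the $x_m$.

The atoms have fixed positions $\mathbf r_j$, areal density $\rho$ and transition energy $\hbar\omega_0+\Delta$, with $\Delta>0$. The equilibrium state at chemical potential $\mu<\hbar\omega_0$ is proportional to $e^{-\mathcal K}$, where

$$
\mathcal K=\sum_{m,m'}h_{mm'}a_m^\dagger a_{m'}+\xi\sum_j\sigma_j^+\sigma_j^-+\sum_j\left[a^\dagger(u_j)\sigma_j^-+\text{h.c.}\right]. \tag{2}
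$$

Here $h=h_0+x$, $h_0=\hbar\omega_0-\mu$, $\xi=h_0+\Delta$ and $a^\dagger(u)=\sum_mu(m)a_m^\dagger$. The coupling vectors are $u_j(m)=G\rho^{-1/2}\psi_m(\mathbf r_j)$, so $G>0$ is the collective coupling. We put

$$
z=e^{-\xi},\qquad t=\tanh(\xi/2),\qquad h_*=G^2t/\xi .
$$

The photon density matrix is $\gamma_{mm'}=\langle a_{m'}^\dagger a_m\rangle$, and $N=\operatorname{tr}\gamma$ is the mean photon number.

The medium fills the $M$ cells of a square grid of spacing $d\le1$ that meet the region $|r_1|,|r_2|\le4\sqrt\Lambda/\epsilon$. Put $L=\rho d^2$. We treat two arrangements, each with its own small parameter $\delta$.

- **Array.** Every cell has $L$ atoms at its centre, and $d\le\pi/(4\sqrt\Lambda)$ is fixed. Here $\delta=\sqrt{\ln L/L}+\epsilon^2$.
- **Frozen gas.** Cell $i$ has $L_i$ atoms at arbitrary positions, with $|L_i/L-1|\le d$. Here $\delta=d+d^{-2}\sqrt{\ln L/L}+\epsilon^2$.

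For the gas, the choice $d=\rho^{-1/8}$ makes $\delta$ small whenever $\rho$ is large and $\epsilon$ is small. By the Chernoff bound, Poisson-distributed atoms then meet the condition on $L_i$ with probability tending to one if $\rho\gg\ln^2(1/\epsilon)$.

Throughout, $\epsilon$ and $\delta$ are sufficiently small, and $\mu\ge\mu_-$ for a fixed $\mu_-$ below the threshold found in Sec. III. Positive constants $C,c$ may depend on $G,\Delta,\Lambda,\mu_-$, on $d$ for the array, and on the constant $C_0$ in the Theorem.

Let $\bar u_j$ be the average of the coupling vectors over the cell of atom $j$. Put $u_j'=u_j-\bar u_j$, put $v_i=\sqrt{L_i}\,\bar u_j$ for $j$ in cell $i$, and let $W=\sum_iv_iv_i^{\mathsf T}$. Appendix A shows that

$$
\|W-G^2\|\le C\delta,\qquad \Big\|\sum_ju_j'u_j'^{\mathsf T}\Big\|\le C\delta^2,\qquad \sum_{x_m\le E}v_i(m)^2\le C(E+\epsilon). \tag{3}
$$

We also use $\alpha=A_0\sqrt{\ln L/L}$, with a large constant $A_0$. The definitions give $\alpha\le C\delta$, $\alpha M\le C\delta K$ and $\delta K\ge c$.

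Our first aim is to compute

$$
P(h)=\ln\operatorname{Tr}e^{-\mathcal K}-N_a\ln(1+z)
$$

for a general positive matrix $h$, with $\xi$ held fixed. We compare it with a system in which each cell is replaced by one oscillator:

$$
\mathcal K_b=\sum_{m,m'}h_{mm'}a_m^\dagger a_{m'}+\xi\sum_ib_i^\dagger b_i+\sqrt t\sum_i\left[a^\dagger(v_i)b_i+\text{h.c.}\right]. \tag{4}
$$

If $W=G^2$, each eigenvalue $y>h_*$ of $h$ gives two polariton energies $E_\pm(y)$, the eigenvalues of

$$
\begin{pmatrix}y&G\sqrt t\\G\sqrt t&\xi\end{pmatrix}. \tag{5}
$$

This is the spectrum of Ref. [9]. The photon weights are $w_\pm=dE_\pm/dy$. Define

$$
p(y)=\ln(1-z)-\sum_\pm\ln\left(1-e^{-E_\pm}\right),\qquad \bar n(y)=-p'(y)=\sum_\pm\frac{w_\pm}{e^{E_\pm}-1}.
$$

Since $E_+E_-=\xi(y-h_*)$, we have $E_-\ge c(y-h_*)$ for bounded $y$. For matrices $\mathbb M,\mathbb M'\ge E>0$, expanding in powers of $e^{-\mathbb M}$ gives

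$$
\left\|(e^{\mathbb M}-1)^{-1}-(e^{\mathbb M'}-1)^{-1}\right\|\le E^{-2}\|\mathbb M-\mathbb M'\|. \tag{6}
$$

In particular, $|p''(y)|\le C(y-h_*)^{-2}$.

The comparison rests on the following lemma, proved in Appendix B. We denote the von Neumann entropy by $\mathcal S$.

**Lemma.** *Suppose that all atoms of cell $i$ have the coupling vector $v_i/\sqrt{L_i}$, where $\|\sum_iv_iv_i^{\mathsf T}\|\le C$.*

*(i) Let $\mathcal K_b'$ be the operator (4) with $t$ replaced by $t+\alpha$ and $\xi$ by $\xi'=\xi-C\alpha$. Then*

$$
P\le\ln\operatorname{Tr}e^{-\mathcal K_b'}+M\ln(1-z)+C\alpha M. \tag{7}
$$

*For fixed $A$ and large $L$, one may replace $t+\alpha$ by $t-A\alpha$ in any set $I$ of cells, at the price of adding $C_A|I|\ln L$ to the right side.*

*(ii) Let $\omega$ be a gauge-invariant Gaussian state of the modes $a_m,b_i$, with $\langle b_i^\dagger b_i\rangle\le C/\alpha$ and mean total occupation $N_\omega$. Then*

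$$
P\ge\mathcal S(\omega)-\langle\mathcal K_b\rangle_\omega+M\ln(1-z)-C\alpha(M+N_\omega). \tag{8}
$$

We also need the coherent-state bound of Hepp and Lieb [13]. It bounds the partition function above by replacing $a_m$ with $\zeta_m$ and $a_m^\dagger a_m$ with $|\zeta_m|^2-1$, and integrating over $\prod_m d^2\zeta_m/\pi$. Atom $j$ then contributes $2e^{-\xi/2}\cosh\sqrt{\xi^2/4+|u_j\cdot\zeta|^2}$. Since $\ln\cosh\sqrt s$ is concave in $s$, this is at most $(1+z)\exp(t|u_j\cdot\zeta|^2/\xi)$. Hence

$$
P\le\operatorname{tr}h-\operatorname{tr}\ln\Big(h-\frac t\xi\sum_ju_ju_j^{\mathsf T}\Big), \tag{9}
$$

whenever the matrix under the logarithm is positive.

**Proposition.** *For a sufficiently large constant $B$ and every Hermitian $h$ with $h_*+B\delta+x/2\le h\le C$,*

$$
|P(h)-\operatorname{tr}p(h)|\le C\delta K. \tag{10}
$$

*Proof.* Write $P[u]$ to show the dependence on the couplings. This function is convex and invariant under permutations of the atoms. It is nonnegative, by the trial state made of the photon vacuum and thermal atoms. Averaging over permutations within cells gives the first inequality below, and convexity gives the second:

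$$
P[\bar u]\le P[u]\le P\!\left[\frac{\bar u}{1-s}\right]+sP\!\left[\frac{u'}{s}\right],\qquad 0<s<1. \tag{11}
$$

By (3), we can choose $s=C\delta$ so that $\sum_ju_j'u_j'^{\mathsf T}/s^2\le G^2/2$. Equation (9) then bounds the last term by $C\delta K$. It remains to apply the Lemma to $P[\bar u]$ and $P[\bar u/(1-s)]$.

A rotation of the $b_i$ leaves $K$ oscillators coupled to the photons through $W^{1/2}$, and decouples the other $M-K$. The decoupled ones cancel against $(M-K)\ln(1-z)$, up to $C\alpha M$.

For the coupled oscillators and photons, the one-particle matrix of either bound differs by $O(\delta)$ in norm from the direct sum of the matrices (5). For large $B$, each eigenvalue $E$ therefore moves by at most $C\delta\le E/2$. The logarithm of the partition function changes by at most

$$
C\delta\sum_m\frac1{B\delta+x_m/2}\le C\delta K.
$$

With (7), this gives the upper bound. For the lower bound, take $\omega$ in (8) to be the Gibbs state of $\mathcal K_b$. Its one-particle energies are at least $c\delta$, so $\langle b_i^\dagger b_i\rangle\le C/\alpha$. The same sum shows $N_\omega\le CM$. ∎

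## III. Statistical and thermodynamic properties of the condensate

### The critical number

Put $\Gamma=h_0-h_*$. Since $t/\xi$ decreases with $\xi$, we have $d\Gamma/d\mu\le-1$. Thus $\Gamma$ has a unique zero $\mu_c<\hbar\omega_0$, the mean-field threshold of Ref. [8]. In ordinary units, it is given by

$$
h_c\,\xi_c=G^2\tanh\frac{\xi_c}{2T},\qquad h_c=\hbar\omega_0-\mu_c,\qquad \xi_c=h_c+\Delta. \tag{12}
$$

For $\mu\le\mu_c$ and real $x>0$, let $n_\mu(x)=\bar n(h_0+x)$, and write $n_c=n_{\mu_c}$. Appendix C shows that $n_\mu(x)$ increases strictly with $\mu$. The capacity of the thermal cloud is therefore

$$
N_c=\epsilon^{-2}\int_0^\Lambda x\,n_c(x)\,dx.
$$

At $\mu_c$, the eigenvalue equation of (5) can be solved for $x$, and $w_\pm\,dx=dE_\pm$. In ordinary units this gives

$$
\boxed{\;N_c=\frac1{(\hbar\Omega)^2}\int_{0<x(E)<\Lambda}\frac{x(E)\,dE}{e^{E/T}-1},\qquad x(E)=E\left(1+\frac{h_c}{\xi_c-E}\right).\;} \tag{13}
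$$

The range of integration consists of two intervals, one for each polariton branch.

The medium always raises this number. Inverting (5) at $\mu_c$ gives $\sum_\pm w_\pm/E_\pm=1/x$. The function $y\mapsto(e^{1/y}-1)^{-1}$ is strictly convex, since its derivative $[2y\sinh(1/2y)]^{-2}$ increases. Jensen's inequality, used as in Ref. [16], yields $n_c(x)>(e^x-1)^{-1}$. Hence

$$
N_c>\frac1{(\hbar\Omega)^2}\int_0^\Lambda\frac{x\,dx}{e^{x/T}-1}\qquad\text{for every }G>0. \tag{14}
$$

As $G\to0$, the two sides of (14) coincide. For $\Lambda\gg T$ they then equal $(\pi^2/6)(T/\hbar\Omega)^2$. The additional factor $q/2$ in Eq. (1) comes from the summation rule in the Appendix of Ref. [2], and is absent when each transverse mode is counted once.

In the opposite limit, $T\to0$ at fixed $G,\Delta,\Lambda$, only $E\ll\xi_c$ contributes to (13), and

$$
N_c\simeq\frac{\pi^2}6\left(\frac T{\hbar\Omega}\right)^2\frac{2\sqrt{\Delta^2+4G^2}}{\Delta+\sqrt{\Delta^2+4G^2}}. \tag{15}
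$$

The last factor is the familiar ratio of the polariton mass to $m^*$. It tends to 2 at resonance. Equation (13) thus gives a quantitative form to the mass renormalization proposed in Ref. [2], with an energy-dependent factor $x(E)/E$.

### Condensation in the exact state

Let $N_\eta=\sum_{x_m<\eta}\gamma_{mm}$ be the number of photons within an energy $\eta$ of the lowest mode. Put $X=x+\max(\Gamma,0)$ and $\bar\mu=\min(\mu,\mu_c)$, and write $y_+=\max(y,0)$.

**Theorem.** *Suppose $N\le C_0K$ for a fixed $C_0$. Then $\mu\le\mu_c+C\delta$. For $\epsilon\le\eta\le1/2$, the projector $\Pi$ on the modes with $X_m\ge\eta$ satisfies the trace-norm bound*

$$
\left\|\Pi\,[\gamma-n_{\bar\mu}(x)]\,\Pi\right\|_1\le CK\left(\frac\delta\eta+\eta\ln\frac1\eta\right). \tag{16}
$$

*As $\epsilon\to0$ and $\delta\to0$, at any relative rate, the following hold.*

*(a) If $\eta\to0$, $\eta\ge\epsilon$ and $\delta/\eta\to0$, then*

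$$
N_\eta=(N-N_c)_++o(N_c). \tag{17}
$$

*If $\limsup N/N_c<1$, every eigenvalue of $\gamma$ is $o(N_c)$.*

*(b) If $\delta/\epsilon\to0$, then $\gamma_{00}=(N-N_c)_++o(N_c)$, and all eigenvalues of $\gamma$ but the largest are $o(N_c)$. For the array, this holds when $\epsilon^2L/\ln L\to\infty$.*

*(c) For the array with $\epsilon^2L\ln L\to0$, one has $\gamma_{00}=o(N_c)$, even above threshold.*

*Proof.* We repeatedly use the Peierls-Bogoliubov inequality

$$
P(h')\ge P(h)-\operatorname{tr}(h'-h)\gamma, \tag{18}
$$

where $h$ now denotes the physical matrix $h_0+x$. Put $\lambda=B\delta+(-\Gamma)_+$. Then $h+\lambda=h_*+B\delta+X$ is covered by the Proposition.

*Step 1: the chemical potential.* Suppose $\Gamma<0$. Start from the Gibbs state of $\mathcal K_b$ with photon matrix $h+\lambda$. Add to its one-particle density matrix the term

$$
\frac{(C_0+1)K}{K_\delta}\sum_{x_m\le\delta}e_me_m^{\mathsf T}.
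$$

Here $K_\delta\ge c(\delta+\epsilon)^2/\epsilon^2$ is the number of terms. The vector $e_m$ has component 1 on photon mode $m$, component 0 on the other photon modes, and component $-\sqrt t\,v_i(m)/\xi$ on $b_i$.

Adding a positive matrix does not lower the entropy of a Gaussian state. By (3), the addition raises each $\langle b_i^\dagger b_i\rangle$ by at most $C/\delta$, and the total occupation by at most $CK$. In the Hamiltonian with the physical $h$, the energy of $e_m$ is

$$
h_0+x_m-tW_{mm}/\xi\le-|\Gamma|+C\delta.
$$

Equations (8) and (11) therefore give

$$
P(h)\ge\operatorname{tr}p(h+\lambda)+(C_0+1)K|\Gamma|-C\delta K.
$$

On the other hand, (18) and (10) give

$$
P(h)\le P(h+\lambda)+\lambda N\le\operatorname{tr}p(h+\lambda)+C_0K|\Gamma|+C\delta K.
$$

Hence $|\Gamma|\le C\delta$. It follows that $\mu\le\mu_c+C\delta$, and that $\lambda\le C\delta$ in all cases.

*Step 2: the thermal cloud.* Since $P(h)\ge P(h+\lambda)$, Eqs. (18) and (10) imply

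$$
P(h+\lambda+Y)\ge\operatorname{tr}p(h+\lambda)-\operatorname{tr}Y\gamma-C\delta K \tag{19}
$$

for every Hermitian $Y$ with $h+\lambda+Y>0$. Take $Y=\Pi Y\Pi$ with $\|Y\|\le\eta/2$. Then $Y\ge-X/2$, so the Proposition also applies to the left side.

For $0\le s\le1$, the matrix $V_s=h+\lambda+sY-h_*$ commutes with $\Pi$ and is at least $X/2$. By (6), the divided difference of $p'$ at $y,y'$ is at most $C/[(y-h_*)(y'-h_*)]$ in absolute value. Second-order perturbation theory gives

$$
\frac{d^2}{ds^2}\operatorname{tr}p(h+\lambda+sY)\le C\operatorname{tr}(V_s^{-1}YV_s^{-1}Y)\le C\eta^2\operatorname{tr}\Pi X^{-2}.
$$

The level $x_m=\epsilon l$ has degeneracy $l+1$, so $\operatorname{tr}\Pi X^{-2}\le CK\ln(1/\eta)$. Inserting the Taylor expansion into (19), we obtain

$$
\operatorname{tr}Y[\bar n(h+\lambda)-\gamma]\le C\delta K+CK\eta^2\ln(1/\eta).
$$

Choose $Y$ to be $\eta/2$ times the sign of $\Pi[\bar n(h+\lambda)-\gamma]\Pi$. This proves (16) with $\bar n(h+\lambda)$ in place of $n_{\bar\mu}(x)$. By Step 1 and (6), these two diagonal matrices differ by at most $C\delta/X_m^2$ in each entry. The resulting error $CK\delta\ln(1/\eta)$ is absorbed in (16).

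*Step 3: statements (a) and (b).* It suffices to consider subsequences on which $\mu$ converges. By Step 1, the limit $\mu_\infty$ is at most $\mu_c$. The right side of (16) is $o(K)$, and $K$ is comparable to $N_c$. Since $n_\mu(x)\le C/x$, sums over modes converge to the corresponding integrals.

If $\mu_\infty<\mu_c$, then eventually $\Pi=1$ and $n_\mu$ is bounded. So $N_\eta$ and all eigenvalues of $\gamma$ are $o(K)$. Moreover $N\le N_c+o(K)$, by the monotonicity of $n_\mu$.

If $\mu_\infty=\mu_c$, Eq. (16) gives $N-N_\eta=N_c+o(K)$. Together the two cases prove (a).

For (b), take $\eta=\epsilon$, so that $N_\eta=\gamma_{00}$. The block of $\gamma$ orthogonal to the lowest mode has norm at most $C/\epsilon+o(K)=o(K)$. By interlacing, this also bounds the second eigenvalue of $\gamma$.

*Step 4: statement (c).* In this regime $\delta\le C\alpha$. Fix a large $A$. Let $I$ be the set of cells whose centres satisfy $\epsilon r_i^2\le\ln A$, and put $W_I=\sum_{i\in I}v_iv_i^{\mathsf T}$. Because $\psi_0^2=(\epsilon/\pi)e^{-\epsilon r^2}$,

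$$
|I|\le C\epsilon^{-1}\ln A,\qquad\sum_{i\notin I}v_i(0)^2\le C/A.
$$

By (3), any unit vector $f$ satisfies $G^2f_0=\sum_iv_i(0)\,(v_i\cdot f)+O(\delta)$. Split the sum into $I$ and its complement and apply the Cauchy-Schwarz inequality. For the projector $\Pi_0$ on the lowest mode, this gives

$$
\Pi_0\le C(W_I+1/A).
$$

Let $Y=-cA\alpha\Pi_0$. Apply part (i) of the Lemma to $h+\lambda+Y$, with the reduced coupling $t-A\alpha$ in $I$. Eliminating the oscillators from the one-particle matrix leaves the Schur complement

$$
h+\lambda-cA\alpha\Pi_0-\frac{(t+\alpha)W-(A+1)\alpha W_I}{\xi'}\ge\delta.
$$

This holds for $c$ small and $B$ large, both independently of $A$. All one-particle energies are therefore at least $c\delta$.

The one-particle matrix differs by rank at most $2|I|+1$ from the one used in the Proposition for $h+\lambda$. By interlacing, the logarithms of the two partition functions differ by at most $C|I|\ln L$. Thus

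$$
P(h+\lambda+Y)\le\operatorname{tr}p(h+\lambda)+C\delta K+C_A\epsilon^{-1}\ln L.
$$

Comparison with (19) gives

$$
\gamma_{00}/K\le C/A+C_A\,\epsilon\sqrt{L\ln L}.
$$

Take the limit first, and then let $A\to\infty$. ∎

Statement (a) is condensation into a band of vanishing width, known as generalized condensation [17]. It holds even if the trap is opened before the medium is made dense. Statement (b) is condensation into a single mode.

By (b) and (c), the condensate of the array has the shape of the lowest cavity mode when $L$ exceeds $(T/\hbar\Omega)^2$, and leaves that mode when $L$ is smaller, up to logarithmic factors. Ref. [2] assumed this shape in estimating the size of the cloud. The collective coupling $G$ does not enter the criterion, although the constants depend on it.

### Energy and excitations of the medium

For $N\ge N_c$, Eq. (16) gives the light energy:

$$
\operatorname{tr}(\hbar\omega_0+x)\gamma=N\hbar\omega_0+\epsilon^{-2}\int_0^\Lambda x^2n_c(x)\,dx+o(N_c).
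$$

The second term does not depend on $N$. Light energy added above threshold is therefore stored in the condensate, to leading order.

Finally, let $\tilde N$ be the mean number of excited atoms. Apply (9) with $h+C$ in place of $h$ and $\xi+s$ in place of $\xi$, where $|s|\le\Delta/2$. The Peierls-Bogoliubov inequality and $P\ge0$ give

$$
s\left(\frac{N_a}{1+e^\xi}-\tilde N\right)\le\frac{N_as^2}8+CK.
$$

Taking $s=\pm\sqrt{K/N_a}$, we find that at and above threshold

$$
\tilde N=N_a\left[\frac1{1+e^{\xi_c/T}}+o(1)\right].
$$

This confirms the mean-field value [8] to leading order in $N_a$. The second term of Eq. (1) thus holds with $\Delta$ replaced by $\xi_c$, and the first term is replaced by (13).

## IV. Conclusion

We have proved Bose-Einstein condensation of light for a Hamiltonian that contains the interaction with the thermalizing medium. The critical photon number (13) holds at any collective coupling and always exceeds the ideal-gas value. The bound (16) shows that the Gaussian polariton distribution is asymptotically exact for the thermal cloud, also in the presence of a condensate. For an array, the density needed for condensation into the lowest mode is determined up to a logarithm.

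The results assume a dense medium of stationary two-level atoms, positive detuning, the rotating-wave approximation and the grand canonical ensemble. They do not cover losses or the vibrational structure of dye molecules. The constants in the error bounds have not been evaluated. For the frozen gas, the condition in (b) is only shown to be sufficient. In regime (c), we have not determined whether the band contains a single broadened condensate wave function.

## Appendix

### A. Geometry of the medium

Let $f=\sum_mf_m\psi_m$ be normalized, and put $n_*=\lfloor\Lambda/\epsilon\rfloor$. Each of $\epsilon r_a$ and $\partial_a$ equals $\sqrt{\epsilon/2}$ times a sum or difference of ladder operators. A product of $l\le n_*$ of them therefore maps $f$ to a function of norm at most $(2\sqrt\Lambda)^l$.

Consequently $\|f\|_{H^2}\le C$. By Chebyshev's inequality, the $H^2$ norm of $f$ outside the medium is at most $C2^{-n_*}\le C\epsilon^2$. The same bound holds for the part $f_2$ of $f$ with wave vectors outside the square $|k_1|,|k_2|\le4\sqrt\Lambda$.

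Let $f_Q$ be the mean of $f$ over a cell $Q$. The Sobolev and Poincaré inequalities give, for $\mathbf r\in Q$,

$$
|f(\mathbf r)-f_Q|^2\le C\int_Q\left(|\nabla f|^2+d^2|\nabla\nabla f|^2\right). \tag{A1}
$$

For the array, $u_j'=0$ and $\langle f,Wf\rangle=G^2d^2\sum_i|f(\mathbf r_i)|^2$. The sampling theorem evaluates the sum over the full lattice exactly for $f-f_2$. By (A1), the contributions of $f_2$ and of the sites outside the medium are $O(\epsilon^2)$.

For the gas, (A1) gives $\sum_j|u_j'\cdot f|^2\le Cd^2$. It also gives

$$
\langle f,Wf\rangle=G^2d^2\sum_Q|f_Q|^2+O(d)=G^2+O(d+\epsilon^2).
$$

This proves the first two bounds in (3).

Mehler's formula gives $\sum_me^{-sx_m}\psi_m(\mathbf r)^2\le\epsilon e^{s\epsilon}/(2\pi\sinh s\epsilon)$. Taking $s=1/(E+\epsilon)$ proves the third.

### B. Proof of the Lemma

The proof transfers states between a collective spin and an oscillator by quantum channels. Channels of this kind appear in the theory of local asymptotic normality [18], and rigorous large-spin free energies were obtained by other means in Ref. [19]. Here the channel for the upper bound must preserve the interaction energy exactly, since the fields need not be small.

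Suppose a channel $\Phi$ on one subsystem satisfies $\Phi(\sigma)\le\sigma'$ for positive operators $\sigma,\sigma'$. Apply monotonicity of the relative entropy [20] to a state $\varrho$ of the whole system and to $\varrho_{\rm rest}\otimes\sigma$. Since the logarithm is operator monotone,

$$
\mathcal S(\varrho)+\langle\ln\sigma\rangle_\varrho\le\mathcal S(\Phi\varrho)+\langle\ln\sigma'\rangle_{\Phi\varrho}. \tag{B1}
$$

All states below have finite mean occupation, and hence finite entropy.

*Spin sectors.* Write $L$ for the number of atoms in the cell considered. Decompose the cell into sectors of total spin $J/2$, with basis $|n\rangle$, $0\le n\le J$, and

$$
S^-|n\rangle=\sqrt{n(J-n+1)}\,|n-1\rangle.
$$

This state has $l+n$ excited atoms, where $l=(L-J)/2$. The multiplicity of the sector is $d_J\le\binom Ll$. Therefore

$$
e^P=\sum_{\mathbf J}Z_{\mathbf J}\prod_i\pi_{J_i},\qquad\pi_J=\frac{d_Jz^l}{(1+z)^L}.
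$$

Here $Z_{\mathbf J}$ is the partition function with atomic energies $\xi n_i$ and couplings $a^\dagger(v_i)S_i^-/\sqrt{L_i}+\text{h.c.}$

The binomial Chernoff bound gives $\pi_J\le e^{-LR(J/L)}$, where $R(t)=R'(t)=0$ and $R''(\theta)=1/(1-\theta^2)$. Call $J$ *typical* if $|J/L-t|\le\alpha$. The normalization $\sum_J\pi_J(1-z^{J+1})=1-z$ then shows, for large $A_0$, that

$$
\sum_{J\text{ typical}}\pi_J=(1-z)[1+O(1/L)]. \tag{B2}
$$

*Part (i).* Put $\ell=L(t+\alpha)$. For each $J$ we construct a channel $\Phi_J$ from the spin to an oscillator whose dual satisfies $\Phi_J^*(b)=S^-/\sqrt\ell$, and such that

$$
\mathcal S(\varrho)-\xi\langle n\rangle_\varrho\le\mathcal S(\Phi_J\varrho)-\xi'\langle b^\dagger b\rangle_{\Phi_J\varrho}+\ln C_J. \tag{B3}
$$

Apply these channels, cell by cell, to the Gibbs state of sector $\mathbf J$. The photon energy is unchanged, and the interaction energy becomes exactly that of $\mathcal K_b'$. The Gibbs variational principle gives $Z_{\mathbf J}\le\operatorname{Tr}e^{-\mathcal K_b'}\prod_iC_{J_i}$. Equation (7) follows once we show that

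$$
\sum_J\pi_JC_J\le(1-z)(1+C\alpha). \tag{B4}
$$

Let $J$ be typical, so that $J\le\ell$. Realize the spin as the symmetric states of $J$ bosonic modes $c_1,\dots,c_J$, each holding at most one quantum. On these states, $\sum_rc_r$ acts as $S^-$. Add an empty mode $c_0$, put

$$
b=\ell^{-1/2}\sum_{r=1}^Jc_r+(1-J/\ell)^{1/2}c_0,
$$

and trace out the modes orthogonal to $b$. This channel has the required $\Phi_J^*(b)$.

It maps $|n\rangle\langle n|$ to a mixture of number states with $k\le n$ quanta. The probability of $k=n$ is $\langle b^{\dagger n}b^n\rangle/n!=\prod_{r=0}^{n-1}(J-r)/\ell$. The probability of $k<n$ is thus at most

$$
\min\{1,\ n(1-J/\ell)+n^2/\ell\}\le n\left(1-J/\ell+\ell^{-1/2}\right)\le C\alpha n.
$$

So the $k$th diagonal entry of $\Phi_J(z^n)$ is at most

$$
z^k\Big[1+C\alpha\sum_{r\ge1}z^r(k+r)\Big]\le e^{C\alpha}e^{-\xi'k}.
$$

Equation (B1) now gives (B3) with $C_J=e^{C\alpha}$.

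For atypical $J$, measure the spin in the resolution of the identity by spin coherent states. For an outcome $\mathbf e$ on the unit sphere, the upper symbol of the spin vector is $\kappa\mathbf e$, with $\kappa=J/2+1$ [21]. Prepare the oscillator in the coherent state of amplitude $\kappa(e_x-ie_y)/\sqrt\ell$. Again $\Phi_J^*(b)=S^-/\sqrt\ell$.

The output is separable between the oscillator and the rest. Hence

$$
\mathcal S(\varrho)\le\mathcal S(\varrho_{\rm rest})+\ln(J+1)\le\mathcal S(\Phi_J\varrho)+\ln(J+1).
$$

With $w=\kappa(1+e_z)\ge0$, the upper symbol of $n$ is $w-1$, and the squared amplitude is $w(2\kappa-w)/\ell$. Maximizing the difference over $w$ proves (B3) with

$$
C_J=(J+1)\exp\left[\xi+\frac{\xi\,(J+2-\ell)_+^2}{4\ell}\right]. \tag{B5}
$$

Put $\theta=J/L$ and note that $L\alpha\ge2$. For $\theta<t-\alpha$, the positive part in (B5) vanishes, and $R\ge(\theta-t)^2/2$. For $\theta>t+\alpha$, the last term of the exponent is at most $L\xi(\theta-t)^2/4t$, while $R\ge(\theta-t)^2/[2(1-t^2)]$. The cost $LR$ is the larger, because

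$$
\frac\xi{4t}=\frac{\operatorname{artanh}t}{2t}<\frac1{2(1-t^2)}. \tag{B6}
$$

In both cases $\pi_JC_J\le CLe^{-cL\alpha^2}\le L^{-3}$ for large $A_0$. Together with (B2), this proves (B4).

For cells in $I$, take $\ell=L(t-A\alpha)$ and use the coherent-state channel for every $J$. Then $J+2-\ell\le L[\theta-t+(A+1)\alpha]$. The strict inequality (B6) gives $\pi_JC_J\le CL\exp(C_AL\alpha^2)$. Hence $\ln\sum_J\pi_JC_J\le C_A\ln L$, which completes part (i).

*Part (ii).* Keep only typical sectors. Map the oscillator to the spin by the channel that retains the subspace with at most $J$ quanta and sends its complement to $|0\rangle$. It maps $z^{b^\dagger b}$ to an operator bounded by $(1+Cz^J)z^n$. By (B1), the entropy minus the atomic energy falls by at most $C\alpha$ per cell.

The dual channel maps $S^-/\sqrt L$ to $\sqrt{(J-b^\dagger b)_+/L}\;b$, and

$$
\left|\sqrt{(J-k)_+/L}-\sqrt t\right|\le C(\alpha+k/L).
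$$

The marginal of $\omega$ on $b_i$ is thermal, with mean $\nu_i\le C/\alpha$ and third moment at most $6(\nu_i+1)^3$. Since $(\nu_i+1)/L\le C\alpha$, the Cauchy-Schwarz inequality bounds the change of the interaction energy by

$$
C\alpha\sum_i\langle a^\dagger(v_i)a(v_i)\rangle^{1/2}(\nu_i+1)^{1/2}\le C\alpha(M+N_\omega).
$$

Use the resulting state in the variational principle for $Z_{\mathbf J}$, and sum with (B2). This proves (8). ∎

### C. Monotonicity of the thermal occupation

Let $g_E(\tau)=e^{-\tau E}/(1-e^{-E})$ for $0<\tau<1$, extended periodically. Put $D=\sum_\pm w_\pm g_{E_\pm}$, so that $n_\mu(x)=D(1^-)$. The Fourier coefficients of $D$ are $(h_0+x-i\nu-\Sigma_\nu)^{-1}$, where $\Sigma(\tau)=G^2e^{-\tau\xi}/(1+z)$.

With $f=z/(1+z)<1/2$, we have $\partial_\mu\Sigma=(\tau-f)\Sigma$. In terms of the periodic convolution $F=D*D>0$,

$$
\partial_\mu n_\mu=F(0)+\int_0^1F(1-\tau)(\tau-f)\Sigma(\tau)\,d\tau.
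$$

For $\tau\le1/2$, the difference

$$
g_E(\tau)-g_E(1-\tau)=\frac{\sinh[(\frac12-\tau)E]}{\sinh(E/2)}
$$

decreases with $E$. Since $g_E*g_{E'}=(g_E-g_{E'})/(E'-E)$, with the limit taken at $E=E'$, it follows that $F(\tau)\ge F(1-\tau)$.

The integrand is negative only for $\tau<f$. There,

$$
(1-\tau-f)\Sigma(1-\tau)\ge(1-\tau-f)\,z\,\Sigma(\tau)\ge(f-\tau)\Sigma(\tau).
$$

The contribution at $1-\tau$ therefore outweighs the one at $\tau$, and $\partial_\mu n_\mu>0$.
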